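\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Exact Flicker Noise Spectrum of a Quantum Point Contact\\ and Its Sample-to-Sample Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Hessling--Galperin model of low-frequency noise in a quantum point contact, in which many two-state fluctuators shift the potential of a channel with quantized conductance. Its spectrum was known numerically, as $S\propto1/\omega^{0.85}$ at the conductance steps. We obtain the sample-averaged current correlator in closed form at every gate voltage. At a step the mean spectrum is $(2/\pi L\omega)\artanh(s)/s$, with relative error $O(L^{-2})$. Here $L$ is the logarithmic width of the band of switching rates and $s\in(0,1)$ is the position of $\ln\omega$ in that band. A law of the same type holds for any number of fluctuators of any strengths, and explicit bounds exclude the exponent $0.85$ when the rates span twelve decades. We then show that a typical contact does not follow the average. For large $L$ its spectrum is that of the potential, multiplied by a frequency-dependent mean-square transconductance. For dipolar fluctuators its level is of order $L^{-2}$ instead of $L^{-1}$, and its local exponent has an explicit limiting distribution with no adjustable parameter.
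\end{abstract}

\maketitle

\section{Introduction}

The conductance of a ballistic quantum point contact (QPC) rises in steps as the gate voltage is varied \cite{quant}. Near a step, a small change of the potential opens or closes a mode. The current is then very sensitive to nearby defects that switch between two states, and both telegraph and $1/f$-like noise are observed \cite{exp}. We call such defects fluctuators.

The usual theory of $1/f$ noise adds the Lorentzian spectra of the fluctuators \cite{dutta}. It presupposes a linear response, which a sharp step does not have. Hessling and Galperin \cite{hg} therefore kept the full conductance staircase. They wrote the sample-averaged current correlator as a double integral over truncated Lorentzians and transformed it numerically. They reported $S\propto1/\omega^{\alpha}$, with $\alpha=0.85$ at a step and $\alpha=0.93$ on a plateau, and argued that the level does not depend on the number of open modes. To our knowledge, the spectrum of this model has not since been found analytically, either on average or for a single sample.

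Later work has mostly treated nonlinearity and broadly distributed couplings separately. For Gaussian input, a threshold gives the arcsine law \cite{vanvleck}, and the resulting change of the spectral exponent is understood \cite{choi,yadav}. The potential of randomly placed dipoles, however, is Lorentzian \cite{klauder}. Such ensembles have been studied in connection with qubit dephasing, for linear and quadratic coupling \cite{gas,schriefl}. Schriefl \emph{et al.} \cite{schriefl} showed that their noise is not self-averaging and estimated its typical level with a cut-off. In probability theory, the correlator of a function of random signs is known as its noise stability \cite{bks}. For a threshold there is a general bound on its decay \cite{peres}, and for Cauchy variables at zero threshold there are bounds and integral formulas \cite{li}. These results do not determine the spectrum.

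We obtain three results. The first is the frequency dependence of the mean noise for arbitrary fluctuator strengths and arbitrary bounded transmission, with a controlled error [Eqs.~(\ref{law}) and (\ref{numbers})]. The second is a closed form for the correlator of the dipolar model at every gate voltage [Eq.~(\ref{closed})]. The third is the limiting law of the noise level and of the exponent in an individual contact [Eqs.~(\ref{factor})--(\ref{expdist})]. Together they correct the exponent and the statement on mode numbers in Ref.~\cite{hg}.

Section \ref{sec:model} defines the model. The three results are derived in turn in Section \ref{sec:noise} and discussed in Section \ref{sec:disc}. The error estimates are proved in Appendices \ref{app:rates} and \ref{app:split}.

\section{Model}\label{sec:model}

Following Ref.~\cite{hg}, we let the fluctuators shift the channel potential uniformly by $u(t)$, in units of the Fermi energy. At small bias the current is
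\begin{equation}\label{stair}
I(t)=\frac{e^2V_{sd}}{\pi\hbar}F[u(t)],\qquad F(u)=\sum_{n=1}^M\Theta(\theta_n-u).
\end{equation}
We keep a finite number $M$ of modes. For hard walls the thresholds are $\theta_n=1-(n/\eta)^2$, where $\eta$ is set by the gate voltage and is an integer at a step. Unless the staircase is specified, $F$ may be any function of bounded variation. This covers steps rounded by tunneling or temperature.

The potential is
\begin{equation}
u(t)=\sum_i a_i\xi_i(t),\qquad \langle\xi_i(0)\xi_i(\tau)\rangle=e^{-\gamma_i|\tau|},\qquad \sum_ia_i^2<\infty .
\end{equation}
The $\xi_i=\pm1$ are independent, stationary, symmetric telegraph processes, and $\gamma_i$ is twice the switching rate. The rates are independent of one another and of the strengths $a_i$. They are log-uniform:
\begin{equation}
\gamma_i=\gamma_{\min}e^{Ls_i},\qquad L=\ln\frac{\gamma_{\max}}{\gamma_{\min}},
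\end{equation}
with $s_i$ uniform in $[0,1]$. We measure frequency on the same scale,
\begin{equation}
s=\frac1L\ln\frac{\omega}{\gamma_{\min}} .
\end{equation}

In Section \ref{sec:general} the strengths are arbitrary. Afterwards they form a Poisson ensemble with density
\begin{equation}\label{poisson}
n(a)=c\,a^{-1-\mu},\qquad 0<a<a_{\max}\le\infty,\qquad 0<\mu<2 .
\end{equation}
The $N$ dipoles of Ref.~\cite{hg} give $\mu=1$ in the Holtsmark limit, which is $N\to\infty$ at fixed $c=Na_{\min}$. Dipoles spread over a plane give $\mu=2/3$.

A sample is one choice of all the $a_i$ and $\gamma_i$. Angular brackets average over the $\xi_i$ in a given sample, and a bar averages over samples. In units of $(e^2V_{sd}/\pi\hbar)^2$, the correlator and the spectrum of a sample are
\begin{equation}
C(\tau)=\langle F[u(0)]F[u(\tau)]\rangle-\langle F\rangle^2,\qquad
S(\omega)=\int_{-\infty}^\infty C(\tau)e^{i\omega\tau}d\tau .
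\end{equation}
The quantity studied in Ref.~\cite{hg} is $\overline S$.

\section{Low-frequency noise}\label{sec:noise}

\subsection{General relations}\label{sec:general}

The products $\xi_A=\prod_{i\in A}\xi_i$ over finite sets $A$ form an orthonormal basis \cite{bks}, so we can write $F(u)=\sum_Af_A\xi_A$. Distinct products are uncorrelated at all times, and $\xi_A$ relaxes at the rate $\gamma_A=\sum_{i\in A}\gamma_i$. Therefore
\begin{equation}\label{walsh}
C(\tau)=\sum_{A\ne\emptyset}f_A^2e^{-\gamma_A|\tau|},\qquad
\omega S(\omega)=\sum_Af_A^2\,h\!\left(\frac{\gamma_A}{\omega}\right),\qquad h(x)=\frac{2x}{1+x^2}.
\end{equation}
Note that $h(e^y)=\sech y$. The $f_A$ do not depend on the rates, so the sample average is
\begin{equation}\label{K}
\overline C(\tau)=K[\Psi(\tau)],\qquad K(\rho)=\sum_{k\ge1}W_k\rho^k,\qquad
W_k=\overline{\textstyle\sum_{|A|=k}f_A^2}\ge0 ,
\end{equation}
where $\Psi(\tau)=\overline{e^{-\gamma|\tau|}}$. The number $K(1)$ is the mean variance of $F$.

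Let $R_k$ be a sum of $k$ independent rates, with $R_0=0$, and let $P_k$ be its density. Equation (\ref{walsh}) gives
\begin{equation}\label{conv}
\omega\overline S(\omega)=\int_{-\infty}^{\infty}D(\omega e^y)\sech y\,dy,\qquad D(x)=\sum_{k\ge1}W_k\,xP_k(x),
\end{equation}
with $\int D(x)\,dx/x=K(1)$. To find $D$ we use a size-biasing argument familiar from the Dickman distribution \cite{abt}. By symmetry among the $k$ rates, any test function $g$ satisfies
\[
\overline{R_k\,g(R_k)}=k\,\overline{\gamma\,g(\gamma+R_{k-1})}
=\frac kL\int_{\gamma_{\min}}^{\gamma_{\max}}\overline{g(\gamma+R_{k-1})}\,d\gamma .
\]
Hence, exactly,
\begin{equation}\label{D}
L\,D(x)=\sum_{k\ge1}kW_k\Prob(R_{k-1}\le x-\gamma_{\min}),\qquad \gamma_{\min}<x<\gamma_{\max}.
\end{equation}
Put $\sigma=L^{-1}\ln(x/\gamma_{\min})$. The probability in (\ref{D}) equals 1 for $k=1$. It never exceeds $\sigma^{k-1}$, since each rate must be below $x$. In the same range of $x$ we thus have
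\begin{equation}\label{Dbounds}
W_1\le L\,D(x)\le K'(\sigma).
\end{equation}

Appendix \ref{app:rates} shows that the upper bound is attained up to $O(L^{-2})$, and carries this through the integral (\ref{conv}). The result is that, for $\delta\le s\le1-\delta$ with any fixed $\delta>0$,
\begin{equation}\label{law}
\overline S(\omega)=\frac{\pi}{L\omega}\left[K'(s)+O\!\left(\frac{K(1)}{L^2}\right)\right].
\end{equation}
The constant in the error term depends on $\delta$ alone, and not on $F$, the strengths, or the number of fluctuators. For a given nonzero $K$, the local exponent of the mean spectrum is
\begin{equation}\label{exponent}
-\frac{d\ln\overline S}{d\ln\omega}=1-\frac{K''(s)}{LK'(s)}+O(L^{-2}).
\end{equation}
So no bounded nonlinearity, however sharp, produces an asymptotic exponent other than 1 inside the band of rates.

At a step we can make this quantitative for finite $L$. Let one threshold lie at $u=0$, let the others be out of reach, and let $u=0$ have probability zero. Then $F=\text{const}-\frac12\sgn u$, so $K$ is odd and $K(1)=1/4$. Szarek's inequality \cite{szarek} states that $\langle|u|\rangle^2\ge\frac12\sum_ia_i^2$. As in Ref.~\cite{gl}, we combine it with $\sum_ia_if_{\{i\}}=-\frac12\langle|u|\rangle$ and the Cauchy--Schwarz inequality to get
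\begin{equation}\label{W1}
\tfrac18\le W_1\le\tfrac14 .
\end{equation}
For $0\le\sigma\le3/4$ and odd $k\ge3$ we have $k\sigma^{k-1}\le3\sigma^2$. Therefore
\[
K'(\sigma)\le W_1+3\sigma^2\left(\tfrac14-W_1\right)\le W_1(1+3\sigma^2).
\]
We insert (\ref{Dbounds}) in (\ref{conv}), with $\sigma=s+y/L$, and use $\int y^2\sech y\,dy=\pi^3/4$. The region $\sigma>3/4$ contributes at most $2K(1)e^{-(3/4-s)L}$, and $D=0$ for $\sigma<0$. For $0<s<3/4$ this gives
\begin{equation}\label{twosided}
1-\frac2\pi\left(\frac{\gamma_{\min}}{\omega}+\frac{\omega}{\gamma_{\max}}\right)
\le\frac{L\omega\overline S}{\pi W_1}\le
1+3s^2+\frac{3\pi^2}{4L^2}+\frac{4L}{\pi}e^{-(3/4-s)L}.
\end{equation}

Reference \cite{hg} quotes $\gamma_{\max}/\gamma_{\min}=10^{12}$ as realistic. For this or any larger ratio, (\ref{twosided}) implies
\begin{equation}\label{numbers}
0.93<\frac{L\omega\overline S(\omega)}{\pi W_1}<1.35,\qquad 10\le\frac{\omega}{\gamma_{\min}}\le10^4 .
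\end{equation}
Over these three decades $\omega\overline S$ changes by less than a factor $1.46$, so the exponent measured across them exceeds $0.94$. An exponent $0.85$ would require a factor $2.8$.

The bound applies to the strengths used in Ref.~\cite{hg}, without the Holtsmark approximation. There $\eta=2$ and $|u|\le Na_{\max}=1/2$, while the nearest other threshold is $\theta_1=3/4$.

\subsection{Closed expression for the mean noise intensity}\label{sec:closed}

We now compute $K$ for the staircase (\ref{stair}), with $\mu=1$ and $a_{\max}=\infty$. Write $u=u(0)$, $v=u(\tau)$ and $\rho=\Psi(\tau)<1$. On average, a fluctuator has the same sign at both times with probability $(1+\rho)/2$. The Poisson average gives the generating function of Ref.~\cite{hg},
\begin{equation}\label{phi}
\phi(p,q)=\overline{\langle e^{ipu+iqv}\rangle}
=\exp\left[-\frac{1+\rho}{2}\psi(p+q)-\frac{1-\rho}{2}\psi(p-q)\right],
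\end{equation}
where
\[
\psi(p)=\int(1-\cos pa)\,n(a)\,da=w|p|,\qquad w=\frac{\pi c}{2}.
\]

Since $F=M/2-\frac12\sum_n\sgn(u-\theta_n)$, the part of $\overline{\langle F(u)F(v)\rangle}$ that depends on $\rho$ is
\[
Q(\rho)=\sum_{n,m}Q_{nm},\qquad Q_{nm}=\tfrac14\,\overline{\langle\sgn(u-\theta_n)\sgn(v-\theta_m)\rangle}.
\]
By (\ref{K}), $K(\rho)=Q(\rho)-Q(0)$. The integral $\sgn x=(2/\pi)\int_0^\infty\sin(px)\,dp/p$ converges boundedly, so we may average under the integral sign:
\begin{equation}\label{Qnm}
Q_{nm}=\frac1{2\pi^2}\re\int_0^\infty\!\!\int_0^\infty\frac{dp\,dq}{pq}\,e^{-ip\theta_n}
\left[\phi(p,-q)e^{iq\theta_m}-\phi(p,q)e^{-iq\theta_m}\right].
\end{equation}
Here the real part is taken before integrating.

Consider the region $q<p$, where $\phi(p,\mp q)=e^{-w(p\mp\rho q)}$. Define
\begin{equation}
x_n=\frac{\theta_n}{w},\qquad z_{nm}=\frac{\rho+ix_m}{1+ix_n}.
\end{equation}
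We set $q=rp$ and absorb $w$ into $p$. The integral over this region becomes
\[
\int_0^1\frac{dr}{r}\int_0^\infty\frac{dp}{p}
\left[e^{-p(1+ix_n)(1-rz_{nm})}-e^{-p(1+ix_n)(1+rz_{nm})}\right].
\]
The full integrand is bounded by $2|\rho+ix_m|e^{-(1-\rho)p}$, so the integral converges absolutely. The inner integral is of Frullani type and equals $2\artanh(rz_{nm})$. The outer one then gives $2\chi_2(z_{nm})$, where
\[
\chi_2(z)=\int_0^1\artanh(rz)\frac{dr}{r}=\tfrac12\left[\mathrm{Li}_2(z)-\mathrm{Li}_2(-z)\right]
\]
is Legendre's chi function. Principal branches apply, because $z_{nm}$ is real only when it equals $\rho$.

The region $p<q$ gives the same real part with $n$ and $m$ interchanged. We arrive at the correlator for arbitrary gate voltage,
\begin{equation}\label{closed}
\overline C(\tau)=\frac{2}{\pi^2}\sum_{n,m}\re\left[
\chi_2\!\left(\frac{\Psi(\tau)+ix_m}{1+ix_n}\right)-\chi_2\!\left(\frac{ix_m}{1+ix_n}\right)\right].
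\end{equation}
No truncation of the Lorentzian tails is needed. By bilinearity, the formula holds for any $F$ of bounded variation if each sum over thresholds is replaced by $-\int dF(\theta)$.

The derivative of $K$ is elementary,
\begin{equation}\label{Kprime}
K'(\rho)=\frac1{\pi^2}\sum_{n,m}\re\left[\frac{1}{\rho+ix_m}
\ln\frac{1+\rho+i(x_n+x_m)}{1-\rho+i(x_n-x_m)}\right].
\end{equation}
Together with (\ref{law}), it gives the spectrum inside the band of rates. One integration by parts gives the exact spectrum for all $\omega$ and $L$,
\begin{equation}\label{exactS}
\overline S(\omega)=\frac{2}{L\omega}\int_0^\infty K'[\Psi(\tau)]
\left(e^{-\gamma_{\min}\tau}-e^{-\gamma_{\max}\tau}\right)\frac{\sin\omega\tau}{\tau}\,d\tau .
\end{equation}

At a step one threshold is zero. As $w\to0$, all terms of (\ref{Kprime}) that involve another threshold vanish. What remains is the isolated step, with $K(\rho)=(2/\pi^2)\chi_2(\rho)$. This is the counterpart of the arcsine law for dipolar disorder. Its spectrum is, with relative error $O(L^{-2})$,
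\begin{equation}\label{step}
\overline S(\omega)\simeq\frac{2}{\pi L\omega}\frac{\artanh s}{s}
=\frac{1}{\pi\omega\ln(\omega/\gamma_{\min})}\,
\ln\frac{\ln(\omega\gamma_{\max}/\gamma_{\min}^2)}{\ln(\gamma_{\max}/\omega)} .
\end{equation}
This expression replaces $1/\omega^{0.85}$. It contains neither the fluctuator density nor the mode number.

On a plateau no threshold is zero. As $w\to0$, the real part of the logarithm in (\ref{Kprime}) contributes only $O(w^2|\ln w|)$. Its imaginary part tends to $\pi\sgn\theta_m$ for $|\theta_m|>|\theta_n|$, to half of this for $|\theta_m|=|\theta_n|$, and to zero otherwise. Hence
\begin{equation}\label{plateau}
K'(\rho)=\frac{w}{2\pi}\sum_{n,m}\frac{1}{\max(|\theta_n|,|\theta_m|)}+o(w).
\end{equation}
The leading term does not depend on $\rho$, so the plateau noise is purely $1/f$ to this order.

It does depend on the mode number. For half-integer $\eta$, the two adjacent hard-wall thresholds give
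\[
K'\simeq\frac{w\eta^2}{2\pi}\left(\frac{1}{\eta-1/4}+\frac{3}{\eta+1/4}\right),
\]
which grows as $2w\eta/\pi$. The argument for independence in Ref.~\cite{hg} shifts $n$ and $\eta$ by the same integer. That shift preserves equally spaced thresholds, but it does not preserve $1-(n/\eta)^2$.

Two extensions follow from the same calculation. First, for general $\mu$ we have $\psi(p)\propto|p|^\mu$. For an isolated step, the Frullani integral in (\ref{Qnm}) then gives
\begin{equation}
K(\rho)=\frac{2}{\pi^2\mu}\int_0^1\frac{dr}{r}\artanh\left[\rho\tanh(\mu\artanh r)\right].
\end{equation}
The value $\mu=2$ corresponds to a Gaussian potential, and hence to the arcsine law.

Second, the two states of a fluctuator may be unequally populated. Let the biases $\nu_i=\langle\xi_i\rangle$ be drawn from an even distribution, independently of one another and of all other parameters. Let $\gamma_i$ be the sum of the two switching rates. Equations (\ref{walsh})--(\ref{exponent}) then hold with the basis built from $(\xi_i-\nu_i)/\sqrt{1-\nu_i^2}$. The mean probability of opposite signs is $\kappa(1-\rho)/2$, where $\kappa=\overline{1-\nu^2}$. Comparison with (\ref{phi}) gives $K(\rho)=Q(1-\kappa+\kappa\rho)-Q(1-\kappa)$.

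\subsection{Noise of an individual contact}\label{sec:single}

We now drop the sample average. Fix $s\in(0,1)$, and allow any $\mu$ and $a_{\max}$ in (\ref{poisson}). Write $u=u_<+u_>$, where $u_<$ comes from fluctuators with $\gamma_i<\omega$ and $u_>$ from the rest. The fast part rounds the staircase, and the slow part moves the operating point. This leads us to define the mean-square transconductance
\begin{equation}\label{G}
\mathcal G(s)=\left\langle F_s'(u_<)^2\right\rangle,\qquad F_s(x)=\langle F(x+u_>)\rangle .
\end{equation}
It is determined by the $a_i$ and $s_i$ of the sample and does not depend on $L$. Appendix \ref{app:split} shows that $F_s$ is smooth with probability one, even when $F$ has jumps.

We compare $S$ with the spectrum of the potential itself, $\omega S_u(\omega)=\sum_ia_i^2h(\gamma_i/\omega)$. Choose $0<\epsilon<1$. Call a fluctuator slow if $\gamma_i<\epsilon\omega$, fast if $\gamma_i>\omega/\epsilon$, and resonant otherwise. Let $V$ be the sum of $a_i^2$ over the resonant fluctuators. Let $H(x)=\langle F(x+u_{\rm fast})\rangle$, and let $B$ be a common bound on $|H'|$, $|H''|$ and $|H'''|$. In Appendix \ref{app:split} we prove that, for every sample and every $L$,
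\begin{equation}\label{sample}
\left|\omega S(\omega)-\mathcal G(s)\,\omega S_u(\omega)\right|
\le\epsilon\Big[2C(0)+4B^2\sum_ia_i^2\Big]+\tfrac92B^2V^2 .
\end{equation}

Now let $L\to\infty$ with $\epsilon=L^{-4/\mu}$. We write $O_P(y_L)$ for a quantity whose ratio to $y_L$ stays bounded in probability. The appendix also shows that $B=O_P(1)$. The resonant fluctuators occupy an interval of length $\Delta=8\ln L/(\mu L)$ on the $s$ axis, so their strengths have density at most $\Delta\,c\,a^{-1-\mu}$. Rescaling $a$ by $\Delta^{1/\mu}$ shows that $V=O_P(\Delta^{2/\mu})$. The right side of (\ref{sample}) is therefore $O_P[(\ln L/L)^{4/\mu}]$.

To find the size of $S_u$, put $b_i=L^{1/\mu}a_i$ and $y_i=\ln(\gamma_i/\omega)$. In these variables the resonant fluctuators form a Poisson ensemble of density $c\,b^{-1-\mu}db\,dy$. Its domain increases to the whole half-plane $b>0$ as $L\to\infty$. The other fluctuators add at most $2\epsilon\sum_ia_i^2$ to $\omega S_u$. Hence $L^{2/\mu}\omega S_u$ converges in distribution to $X[\sech]$, where $X[g]=\sum_jb_j^2g(y_j)$ is a sum over the limiting ensemble. For $g\ge0$, the Poisson average gives
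\begin{equation}\label{laplace}
\overline{e^{-\lambda X[g]}}=\exp\left[-\frac c\mu\,\Gamma\!\left(1-\frac\mu2\right)\lambda^{\mu/2}\int g^{\mu/2}dy\right].
\end{equation}
Thus $X[\sech]$ is a strictly positive stable variable of index $\mu/2$.

Dividing (\ref{sample}) by $\omega S_u$, we obtain the spectrum of an individual contact,
\begin{equation}\label{factor}
S(\omega)=\left[\mathcal G(s)+O_P\!\left(L^{-2/\mu}\ln^{4/\mu}L\right)\right]S_u(\omega).
\end{equation}
By Eq.~(\ref{taylor}) below, $\mathcal G(s)$ lies within $2B^2V$ of a quantity that involves no resonant fluctuator. Disjoint parts of a Poisson ensemble are independent, so the two factors in (\ref{factor}) become independent in the limit.

From here on let $\mu=1$. Then (\ref{laplace}) is the Laplace transform of $\pi c^2(\int\!\sqrt g\,dy)^2/(2Z^2)$, where $Z$ is a standard normal variable. Using $\int\!\sqrt{\sech y}\,dy=\Gamma(1/4)^2/\sqrt{2\pi}$, we find
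\begin{equation}\label{levy}
L^2\omega S(\omega)\ \longrightarrow\ \frac{\Gamma(1/4)^4c^2}{4}\,\frac{\mathcal G(s)}{Z^2}
\end{equation}
in distribution, with $Z$ independent of $\mathcal G(s)$. Assume also that $F(-\infty)\neq F(\infty)$, as for any staircase. Then $\mathcal G(s)>0$ with probability one (Appendix \ref{app:split}). The typical value of $\omega S$ is thus of order $L^{-2}$, whereas its mean (\ref{law}) is of order $L^{-1}$.

Finally we consider the local exponent $\alpha=-d\ln S/d\ln\omega$ of one sample. Applying $\omega\,d/d\omega$ to $\omega S$ in (\ref{walsh}) replaces $h$ by $h_1(x)=-xh'(x)$, for which $h_1(e^y)=\sech y\tanh y$. Inequality (\ref{sample}) also holds for this kernel. The factor $\mathcal G(s)$ cancels in the ratio, and
\[
\alpha\ \longrightarrow\ 1-\frac{X[\sech\cdot\tanh]}{X[\sech]}
\]
in distribution.

In this limit, $\alpha\le1+\beta$ means $X[g_+]\ge X[g_-]$, where $g_\pm$ are the positive and negative parts of $(\tanh y+\beta)\sech y$. They have disjoint supports. So we are comparing two independent stable variables, as in the theory of occupation times \cite{lamperti}. The substitution $t=\tanh y$ gives $\int\!\sqrt{g_\pm}\,dy=J(\pm\beta)$, where
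\[
J(\beta)=\int_{-\beta}^1\frac{(t+\beta)^{1/2}}{(1-t^2)^{3/4}}\,dt .
\]
The condition becomes $|Z_+/Z_-|\le J(\beta)/J(-\beta)$, with $Z_\pm$ independent standard normal variables. Their ratio has the Cauchy distribution, so
\begin{equation}\label{expdist}
\lim_{L\to\infty}\Prob(\alpha\le1+\beta)=\frac2\pi\arctan\frac{J(\beta)}{J(-\beta)},\qquad -1<\beta<1 .
\end{equation}
This distribution is symmetric about $\alpha=1$ and fills the interval $0<\alpha<2$. It does not depend on the gate voltage, the shape of the steps, $s$, $c$ or $a_{\max}$.

\section{Discussion and conclusions}\label{sec:disc}

The mean spectrum of the model is $1/\omega$ times a slowly varying function of frequency, which (\ref{Kprime}) gives explicitly. Two qualitative findings of Ref.~\cite{hg} are confirmed. The mean level at a step depends little on the model: by (\ref{W1}) and (\ref{numbers}), it is fixed within a factor of three in that frequency range, whatever the strengths. Also, for weak disorder the exponent lies slightly below 1 at a step and closer to 1 on a plateau.

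The value $0.85$, however, is not an exponent of the model. The numerical procedure of Ref.~\cite{hg} lowers $\gamma_{\max}$ toward the frequencies being computed and joins spectra obtained with different cut-offs. This may explain the discrepancy, since (\ref{step}) departs most from $1/\omega$ near the upper cut-off. We have not reproduced that procedure.

For an individual contact, (\ref{factor}) shows how the conventional formula must be changed. That formula multiplies $S_u$ by the squared dc transconductance, which is $\mathcal G(0)$. For $s_1<s_2$, the slope $F_{s_1}'(u_<)$ is the average of the corresponding slope at $s_2$ over the fluctuators between $s_1$ and $s_2$. By Jensen's inequality, $\mathcal G$ is therefore nondecreasing. The conventional formula is thus asymptotically a lower bound on the noise of a typical sample.

In the dipolar model, the exponent of one sample depends on how it is measured. The local exponent stays random, as in (\ref{expdist}). It approaches that of $S_u$, so it becomes the same on the steps and plateaus of a given contact. In contrast, by (\ref{levy}), the exponent measured between two fixed positions $s_1<s_2$ is $1+O_P(1/L)$.

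These results have limits. The closed form (\ref{closed}) assumes $a_{\max}=\infty$, although Sections \ref{sec:general} and \ref{sec:single} do not. Equations (\ref{twosided}), (\ref{closed}), (\ref{exactS}) and (\ref{sample}) hold at finite $L$. Equations (\ref{factor})--(\ref{expdist}) are limits at fixed $c$ and $a_{\max}$, in which strong fluctuators are sparse on the logarithmic frequency axis. Our error bound for them decreases slowly and does not guarantee numerical accuracy at $L\approx28$. Finally, all our spectra are stationary ones, which presupposes an observation time long compared with $1/\gamma_{\min}$.

\appendix

\section{Density of relaxation rates}\label{app:rates}

Here we derive (\ref{law}) and (\ref{exponent}). Let $x=\gamma_{\min}e^{L\sigma}$ with $0<\sigma<1$. The difference $\sigma^n-\Prob(R_n\le x)$ is the probability that $n$ rates all lie below $x$ while their sum exceeds $x$. If this happens and $\gamma_i$ is the largest rate, then
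\[
\sum_{j\ne i}\min\left(1,\frac{\gamma_j}{x-\gamma_i}\right)\ge1 .
\]
We sum over ordered pairs $(i,j)$ with $\gamma_j\le\gamma_i\le x$, and require of the other $n-2$ rates only that they lie below $x$. With $t=\gamma_i/x$ and $t'=\gamma_j/x$, this gives
\[
0\le\sigma^n-\Prob(R_n\le x)\le\frac{n(n-1)\sigma^{n-2}}{L^2}
\int_0^1\frac{dt}{t}\int_0^t\frac{dt'}{t'}\min\left(1,\frac{t'}{1-t}\right).
\]
The inner integral is $t/(1-t)$ for $t\le1/2$ and $1+\ln[t/(1-t)]$ for $t>1/2$. The double integral equals $2\ln2+\pi^2/12<9/4$.

We apply this in (\ref{D}), with $n=k-1$ and with $x-\gamma_{\min}$ in place of $x$. For $2\gamma_{\min}<x<\gamma_{\max}$ we obtain
\begin{equation}\label{Dsharp}
0\le K'(\sigma')-L\,D(x)\le\frac{9K'''(\sigma')}{4L^2},\qquad
\sigma'=\frac1L\ln\left(\frac{x}{\gamma_{\min}}-1\right).
\end{equation}
The Taylor series of $K$ about $\sigma$, evaluated at 1, has nonnegative terms. Hence
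\[
0\le K^{(j)}(\sigma)\le\frac{j!\,K(1)}{(1-\sigma)^j}.
\]

Now take $x=\omega e^y$, with $\delta\le s\le1-\delta$ and $|y|\le\delta L/2$. For large $L$, $\sigma'$ differs from $s+y/L$ by $O(e^{-\delta L/2})$. Equation (\ref{Dsharp}) and Taylor's theorem give
\[
L\,D(\omega e^y)=K'(s)+\frac yLK''(s)+O\!\left(\frac{K(1)(1+y^2)}{L^2}\right),
\]
with a constant that depends only on $\delta$. The region $|y|>\delta L/2$ contributes at most $2K(1)e^{-\delta L/2}$ to (\ref{conv}). Since $\int\sech y\,dy=\pi$ and $\int y\sech y\,dy=0$, Eq.~(\ref{law}) follows.

The derivative of $\omega\overline S$ with respect to $\ln\omega$ is given by (\ref{conv}) with the kernel $\sech y\tanh y$. This kernel has integral 0 and first moment $\pi$. The derivative is therefore $\pi K''(s)/L^2+O[K(1)/L^3]$, which gives (\ref{exponent}).

\section{Separation of slow and fast fluctuators}\label{app:split}

We prove (\ref{sample}) for any kernel satisfying
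\[
|h(x)|\le\min(1,\,2x,\,2/x),\qquad |h'(x)|\le2 .
\]
Both kernels in the text qualify. Indeed, with $x=\tan\vartheta$ they are $\sin2\vartheta$ and $-\sin2\vartheta\cos2\vartheta$.

Sets $A$ that contain a fast fluctuator have $\gamma_A>\omega/\epsilon$. Together they contribute at most $2\epsilon C(0)$ to (\ref{walsh}). For all other sets, $f_A$ is the expansion coefficient of $H(u_{\rm slow}+u_{\rm res})$. The sums below run over these sets only.

Let $\partial_i$ denote half the difference between the values at $\xi_i=1$ and $\xi_i=-1$. Parseval's identity and the mean value theorem give
\begin{equation}\label{infl}
\sum_{A\ni i}f_A^2=\langle(\partial_iH)^2\rangle\le B^2a_i^2,\qquad
\sum_{A\ni i,j}f_A^2=\langle(\partial_i\partial_jH)^2\rangle\le B^2a_i^2a_j^2\quad(i\ne j).
\end{equation}
Deleting the slow rates from $\gamma_A$ changes $h(\gamma_A/\omega)$ by at most $2\epsilon$ for each slow member of $A$. By the first bound, the total change is at most $2\epsilon B^2\sum_ia_i^2$. After this deletion, sets with no resonant member contribute nothing. By the second bound, sets with two or more resonant members contribute at most $B^2V^2/2$.

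What remains is $\sum_{i\,\rm res}v_i\,h(\gamma_i/\omega)$, where $v_i$ is the sum of $f_A^2$ over sets whose only resonant member is $i$. Parseval's identity for the slow variables gives
\[
v_i=\left\langle\langle\partial_iH\rangle_{\rm res}^2\right\rangle_{\rm slow}
=a_i^2\left\langle H'(u_{\rm slow}+\zeta)H'(u_{\rm slow}+\zeta')\right\rangle .
\]
Here $\zeta$ and $\zeta'$ are independent copies of $a_it+\sum_{j\,{\rm res},\,j\ne i}a_j\xi_j$, with $t$ uniform in $[-1,1]$.

By (\ref{G}), $\mathcal G(s)$ is an average of the same form as $v_i/a_i^2$. In that case $\zeta$ and $\zeta'$ are copies of $u_{\rm res}$ that share the signs with $\gamma_j<\omega$ and are otherwise independent. In both cases $\zeta$ and $\zeta'$ are independent of $u_{\rm slow}$, with mean zero and variance at most $V$.

Expand the product $H'H'$ in $\zeta$ and $\zeta'$. The linear terms average to zero, and the remainder is at most $\frac12B^2(|\zeta|+|\zeta'|)^2$. With $\mathcal G_*=\langle H'(u_{\rm slow})^2\rangle$, it follows that
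\begin{equation}\label{taylor}
|v_i/a_i^2-\mathcal G_*|\le2B^2V,\qquad|\mathcal G(s)-\mathcal G_*|\le2B^2V .
\end{equation}
Replacing each $v_i$ by $a_i^2\mathcal G(s)$ thus costs at most $4B^2V^2$ in total. Extending the sum to the slow and fast fluctuators costs at most $2\epsilon B^2\sum_ia_i^2$, since $\mathcal G(s)\le B^2$. The five errors add up to the right side of (\ref{sample}).

Next we bound $B$. Let $T$ be the total variation of $F$. The characteristic function of $u_{\rm fast}$ is $\prod_{\rm fast}\cos pa_i$. For large $L$ and $\epsilon=L^{-4/\mu}$, every fluctuator with $s_i>(1+s)/2$ is fast. By Fourier inversion we may then take
\[
B=\frac{T}{2\pi}\int_{-\infty}^\infty(1+p^2)\prod_{s_i>(1+s)/2}|\cos pa_i|\,dp ,
\]
which does not depend on $L$. The sample average of the product is
\[
\exp\left[-\frac{1-s}{2}\,c\,|p|^\mu\int_0^{|p|a_{\max}}\frac{1-|\cos t|}{t^{1+\mu}}\,dt\right].
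\]
This decays faster than any power of $p$. So $B$ has a finite mean, and $H$ and $F_s$ are smooth with probability one.

It remains to show that $\mathcal G(s)>0$ for $\mu=1$. With probability one, the fluctuators with $s_i<s$ have $\sum a_i=\infty$ and $\sum a_i^2<\infty$. Take them in decreasing order of strength, and choose each sign so as to move the partial sum toward a prescribed point. The partial sums then converge to that point. Any finite string of these choices has positive probability. If the string is long, the rest of the sum is small with positive probability, by Chebyshev's inequality. Hence $u_<$ falls in every open interval with positive probability. The function $F_s'$ is continuous and has integral $F(\infty)-F(-\infty)\ne0$, so it is nonzero on some interval. Therefore $\mathcal G(s)>0$.

\end{document}
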